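\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\THR}{\mathsf{THR}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\odeg}{odeg}
\DeclareMathOperator{\wdeg}{wdeg}

\title{On Symmetric Functions and Asymmetric Polynomials over \texorpdfstring{$\Z_m$}{Zm}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Barrington, Beigel and Rudich (1994) showed that $\OR$ is represented over $\Z_m$ by a polynomial of degree $O(n^{1/t})$, where $t$ is the number of distinct prime factors of $m$, and that no symmetric polynomial does better. It has been open whether asymmetric polynomials have asymptotically smaller degree than symmetric ones for any symmetric Boolean function.

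We prove that they do, for every $m$ with $t\ge2$. We exhibit symmetric functions with one-sided representations of degree $n^{1/t+o(1)}$ for which symmetric polynomials need degree $\Omega(n)$. For weak representations we obtain a quadratic gap over $\Z_6$, and an unbounded gap for every such $m$. The latter comes from the threshold-$k$ function. We show that it always has degree $O(n^{1/t}k^{1-1/t})$, and that symmetric polynomials match this bound up to a factor $n^{o(1)}$ but not up to a constant. Even over $\Z_6$, a bound of this strength for general $k$ was known only under the $abc$ conjecture.
\end{abstract}

\section{Introduction}

Let $f:\{0,1\}^n\to\{0,1\}$ be a Boolean function and $P$ a polynomial over $\Z_m$. Following Barrington, Beigel and Rudich~\cite{BBR}, $P$ is a \emph{one-sided} (or \emph{strong}) \emph{representation} of $f$ if $P(x)=0$ exactly when $f(x)=0$. It is a \emph{weak representation} if $P(x)\ne P(y)$ whenever $f(x)\ne f(y)$. We write $\odeg_m(f)$ and $\wdeg_m(f)$ for the least degrees of such representations. When $f$ is symmetric, $\odeg^\sym_m(f)$ and $\wdeg^\sym_m(f)$ are the same minima taken over symmetric polynomials. Representations of low degree underlie constructions of set systems and Ramsey graphs~\cite{Grolmusz,Gopalan}, locally decodable codes~\cite{Efremenko} and private information retrieval schemes~\cite{DvirGopi}.

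Throughout, $m$ is fixed and $t$ is the number of its distinct prime factors. If $t=1$, the four measures agree up to constant factors (see \cite{TardosBarrington,BGL}). If $t\ge2$, symmetric polynomials are far better understood than general ones. The symmetric degree of $\OR$ is $\Theta(n^{1/t})$~\cite{BBR}, whereas for general polynomials Tardos and Barrington~\cite{TardosBarrington} prove a lower bound of only $\Omega((\log n)^{1/(t-1)})$. Bhatnagar, Gopalan and Lipton~\cite{BGL} identify symmetric representations with simultaneous communication protocols and deduce linear lower bounds. Hansen~\cite{Hansen} studies symmetric weak representations of modular counting, and Pago~\cite{Pago} proves optimal lower bounds for symmetric modular circuits.

Lower bounds for symmetric polynomials would extend to all polynomials if a representation of a symmetric function could always be symmetrized at small cost. Over the reals this is done by averaging, but averaging does not preserve representations over $\Z_m$. The resulting question goes back to \cite{BBR} in the case of $\OR$; see \cite{BGL,Gopalan} for the general case.

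\begin{question}\label{q:asym}
Let $t\ge2$. Is there a family of symmetric Boolean functions that asymmetric polynomials represent over $\Z_m$ with asymptotically smaller degree than symmetric polynomials?
\end{question}

To our knowledge no such family was known, for any $m$ and either kind of representation. Asymmetry is known to help in the different problem of maximizing correlation with parity~\cite{GKV}.

After $\OR$, the simplest test case is the threshold function $\THR_{n,k}(x):=\I[|x|\ge k]$. For $m=6$, Bhatnagar et al.~\cite{BGL} show that its symmetric degree is governed by exponential Diophantine equations. They prove a lower bound of $\Omega(\sqrt{nk})$ for symmetric polynomials, and an upper bound of $O((nk)^{1/2+\eps})$. The upper bound is unconditional when $k$ is a constant, and otherwise assumes the $abc$ conjecture. This leaves a second question.

\begin{question}\label{q:thr}
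Does the upper bound for $\THR_{n,k}$ hold unconditionally for all $k$? What is the symmetric degree of $\THR_{n,k}$ for general $m$?
\end{question}

\paragraph{Our Results.} We answer both questions. From now on $t\ge2$, and implied constants may depend on $m$ and $\eps$ but never on $n$ or $k$. The first theorem gives a polynomial gap for every modulus.

\begin{theorem}\label{thm:onesided}
Let $p$ be a prime factor of $m$. For every sufficiently large power $n$ of $p$, there is a symmetric function $f:\{0,1\}^n\to\{0,1\}$ such that
\[
\odeg^\sym_m(f)\ge\frac{n}{2m}\qquad\text{and}\qquad \odeg_m(f)=n^{1/t+o(1)}.
\]
If $t=2$, then $\odeg_m(f)=\Theta(\sqrt n)$.
\end{theorem}

A symmetric polynomial of low degree is periodic in the Hamming weight modulo each prime power dividing $m$. We choose $t$ weights so that, by periodicity, vanishing on them forces vanishing on the all-ones input. An asymmetric polynomial escapes this by reading a single variable. For $t\ge3$, the correctness of our polynomial rests on the $p$-adic Subspace Theorem.

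With a different function, the separation extends to weak representations over $\Z_6$.

\begin{theorem}\label{thm:weak}
For every power of two $n\ge64$, there is a symmetric function $g:\{0,1\}^n\to\{0,1\}$ such that
\[
\wdeg^\sym_6(g)>\frac n6\qquad\text{and}\qquad\wdeg_6(g)\le3\sqrt n.
\]
\end{theorem}

We next consider thresholds. The following bound contains that of \cite{BBR} as the case $k=1$. For $m=6$ it is stronger than the bound that \cite{BGL} derive from the $abc$ conjecture.

\begin{theorem}\label{thm:thr}
For all $1\le k\le n$,
\[
\odeg_m(\THR_{n,k})=O\big(n^{1/t}k^{1-1/t}\big).
\]
\end{theorem}

The proof uses no Diophantine approximation. We hash the variables into $O(k)$ buckets in several rounds. Each round roughly halves an upper bound on the weight, so the next round can use smaller moduli. The polynomial obtained is asymmetric. Our last theorem shows that symmetric polynomials come close to it, but cannot always match it.

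\begin{theorem}\label{thm:thrsym}
The following hold.
\begin{enumerate}
\item[(i)] For every $\eps>0$ and all $1\le k\le\lceil n/2\rceil$,
\[
\Omega\big(n^{1/t}k^{1-1/t}\big)\le\wdeg^\sym_m(\THR_{n,k})\le\odeg^\sym_m(\THR_{n,k})\le O\big(n^{1/t+\eps}k^{1-1/t}\big).
\]
\item[(ii)] For infinitely many $n$ there is $k=O\big(n/(\log n)^{1/(t-1)}\big)$ with $\wdeg^\sym_m(\THR_{n,k})=\Omega(n)$.
\end{enumerate}
\end{theorem}

In (i), the Subspace Theorem takes the place of the $abc$ conjecture, so the constant in the upper bound is ineffective. The lower bound in (i) extends those of \cite{BGL} to weak representations with any number of primes, by a Ramsey-type argument. Theorems~\ref{thm:thr} and~\ref{thm:thrsym}(ii) together answer Question~\ref{q:asym} for every $m$ and both kinds of representation at once.

\begin{corollary}\label{cor:gap}
For infinitely many $n$ there is a threshold function $f$ on $n$ variables such that
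\[
\wdeg_m(f)\le\odeg_m(f)=O\big(n/(\log n)^{1/t}\big)\qquad\text{and}\qquad\odeg^\sym_m(f)\ge\wdeg^\sym_m(f)=\Omega(n).
\]
\end{corollary}

\paragraph{Organization.} Section~\ref{sec:pre} collects the tools. The separations, Theorems~\ref{thm:onesided} and~\ref{thm:weak}, are proved in Sections~\ref{sec:onesided} and~\ref{sec:weak}. The bounds for thresholds, Theorems~\ref{thm:thr} and~\ref{thm:thrsym}, are proved in Sections~\ref{sec:thr} and~\ref{sec:thrsym}. Section~\ref{sec:con} lists what remains open.

\section{Preliminaries}\label{sec:pre}

Write $m=p_1^{a_1}\cdots p_t^{a_t}$ and $[n]=\{1,\dots,n\}$. The indicator of a condition is $\I[\cdot]$. For $x\in\{0,1\}^n$ and $B\subseteq[n]$, let $|x|$ be the Hamming weight of $x$ and let $|x_B|:=\sum_{i\in B}x_i$. All polynomials are taken to be multilinear.

\subsection{Symmetric Polynomials and Periodicity}

A symmetric polynomial $P$ of degree at most $d$ is a linear combination of the elementary symmetric polynomials. Hence $P(x)=F(|x|)$, where
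\[
F(w)=\sum_{j=0}^d c_j\binom wj,\qquad c_j\in\Z_m .
\]
This is the \emph{Mahler expansion} of $P$, and it defines $F(w)$ for every integer $w\ge0$. Its periodicity is well known; see \cite{BBR,BGL}.

\begin{fact}\label{fac:period}
Let $p$ be a prime, $a\ge1$, and let $q$ be a power of $p$ with $q>p^{a-1}d$. Then
\[
\binom{w+q}{j}\equiv\binom wj\pmod{p^a}\qquad\text{for all }w\ge0\text{ and }0\le j\le d.
\]
In particular, if $p^a\mid m$, then $F\bmod p^a$ is $q$-periodic.
\end{fact}

\begin{proof}
Let $1\le l\le d$, and let $p^b$ be the largest power of $p$ dividing $l$. Then $q>p^{a-1+b}$, so $p^{a+b}\mid q$. From $l\binom ql=q\binom{q-1}{l-1}$ we get $p^a\mid\binom ql$. Now use $\binom{w+q}j=\sum_{l}\binom ql\binom w{j-l}$.
\end{proof}

For $d\ge1$, the least admissible $q$ is at most $p^ad$.

\subsection{Tests Modulo a Prime}

Our one-sided representations are described as lists of conditions on the input.

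\begin{definition}[Test]
A \emph{$p$-test of cost $c$} is a condition on $x\in\{0,1\}^n$ whose indicator is computed by a polynomial over $\Z_p$ of degree at most $c$.
\end{definition}

A conjunction of $p$-tests is a $p$-test, and the costs add. The next two facts are the ingredients of the construction in \cite{BBR}.

\begin{fact}\label{fac:residue}
Let $q$ be a power of a prime $p$. Every $\Z_p$-valued function of $|x|\bmod q$ is computed by a symmetric polynomial over $\Z_p$ of degree less than $q$. Consequently, for any $B_1,\dots,B_M\subseteq[n]$, every condition on the residues of $|x_{B_1}|,\dots,|x_{B_M}|$ modulo $q$ is a $p$-test of cost $M(q-1)$.
\end{fact}

\begin{proof}
The functions $\binom wj$ with $j<q$ are $q$-periodic modulo $p$ by Fact~\ref{fac:period}. They span all $q$-periodic functions, since the matrix $\big(\binom wj\big)_{0\le w,j<q}$ is unitriangular. For the second statement, sum over the accepted tuples of residues the product of their $M$ indicators.
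\end{proof}

\begin{fact}\label{fac:combine}
Suppose that for each $i\in[t]$ we have a $p_i$-test of cost $c$, and that $f(x)=0$ exactly when $x$ passes all $t$ tests. Then $\odeg_m(f)\le c$. If the tests depend only on $|x|$, then $\odeg^\sym_m(f)\le c$.
\end{fact}

\begin{proof}
Let $R_i$ be the multilinear polynomial computing the indicator of the $i$-th test. It is unique, so it is symmetric if the test is. The polynomial $\sum_i(m/p_i)(1-R_i)$ vanishes modulo $m$ exactly when $R_i\equiv1\pmod{p_i}$ for every $i$.
\end{proof}

\subsection{The Subspace Theorem}

Let $\mathcal V:=\{\infty,p_1,\dots,p_t\}$. Here $|\cdot|_\infty$ is the usual absolute value and $|\cdot|_p$ is the $p$-adic one, with $|p|_p=1/p$. We write $\|\cdot\|$ for the maximum norm. We need Schlickewei's $p$-adic version of Schmidt's Subspace Theorem; see also the survey \cite{Bilu}.

\begin{theorem}[\cite{Schlickewei}]\label{thm:subspace}
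For each $v\in\mathcal V$, let $L_{v,1},\dots,L_{v,h}$ be linearly independent linear forms in $h$ variables with rational coefficients, and let $\eps>0$. Then, with finitely many exceptions, the nonzero $y\in\Z^h$ satisfying
\[
\prod_{v\in\mathcal V}\prod_{j=1}^h|L_{v,j}(y)|_v\le\|y\|^{-\eps}
\]
lie in a finite union of proper subspaces of $\Q^h$.\footnote{The finitely many exceptions matter only for $h=1$, where the statement follows from the product formula.}
\end{theorem}

We use it in the following form, in which the exceptional subspaces do not appear.

\begin{corollary}\label{cor:subspace}
Let $Y\subseteq\Z^r$ be infinite. There is a subspace $W\subseteq\Q^r$, of some dimension $h\ge1$, such that $Y\cap W$ is infinite and the following holds. For each $v\in\mathcal V$, let $L_{v,1},\dots,L_{v,h}$ be rational linear forms on $\Q^r$ that are linearly independent on $W$, and let $\eps>0$. Then all but finitely many $y\in Y\cap W$ satisfy
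\begin{equation}\label{eq:subspace}
\prod_{v\in\mathcal V}\prod_{j=1}^h|L_{v,j}(y)|_v>\|y\|^{-\eps}.
\end{equation}
\end{corollary}

\begin{proof}
Take $W$ of least dimension with $Y\cap W$ infinite. Every proper subspace of $W$ then contains only finitely many points of $Y$. Identify $W\cap\Z^r$ with $\Z^h$ by choosing a basis, which changes norms by a bounded factor. Apply Theorem~\ref{thm:subspace} with $\eps/2$.
\end{proof}

\section{Separations between Symmetric and General Degree}

Let $n$ be a power of $p$. By Fact~\ref{fac:period}, a symmetric polynomial over $\Z_p$ of degree less than $n$ takes the same value at $0^n$ and $1^n$. The polynomial $x_1$ does not. In this section we design symmetric functions for which the other primes dividing $m$ cannot make up for this weakness.

\subsection{One-sided Representations -- Proof of Theorem~\ref{thm:onesided}}\label{sec:onesided}

Number the primes so that $p=p_1$, and let $n$ be a large power of $p_1$. Put $N_1:=n$. For $i\ge2$, let $N_i$ be the largest power of $p_i$ not exceeding $n/2$. Thus $N_i>n/(2p_i)$ for all $i$. Define
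\[
f(x)=0\iff n-|x|\in\{N_1,\dots,N_t\}.
\]

The upper bound on $\odeg_m(f)$ relies on the next lemma. It says that testing membership in $\{N_1,\dots,N_t\}$ modulo $t$ small prime powers admits no false positive other than $0$.

\begin{lemma}\label{lem:false}
Fix $0<\eps<1/t$. Let $D:=\sqrt{2n}$ if $t=2$, and $D:=n^{1/t+\eps}$ if $t\ge3$. Let $q_i$ be the least power of $p_i$ greater than $D$. Suppose that $0\le z\le n$, and that for each $i\in[t]$ there is $\sigma(i)\in[t]$ with $z\equiv N_{\sigma(i)}\pmod{q_i}$. If $n$ is sufficiently large, then $z\in\{0,N_1,\dots,N_t\}$.
\end{lemma}

For the matching lower bound we use a version for composite moduli of a lemma of Heged\H{u}s~\cite{Hegedus}.

\begin{lemma}\label{lem:propagate}
For every $d\ge1$ there is a positive integer $Q\le md^t$ with the following property. If a polynomial over $\Z_m$ of degree at most $d$ vanishes on all inputs of weight $b$, where $d\le b\le n-Q$, then it vanishes on all inputs of weight $b+Q$.
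\end{lemma}

We derive the theorem before proving the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
There are three bounds to prove.

\paragraph{Symmetric lower bound.} Suppose that $F(|x|)$ is a one-sided representation of $f$ of degree $d<n/(2m)$. For every $i$ we have $p_i^{a_i-1}d<n/(2p_i)<N_i$, so Fact~\ref{fac:period} gives
\[
F(n)\equiv F(n-N_i)\equiv0\pmod{p_i^{a_i}}.
\]
Hence $F(n)=0$ in $\Z_m$. This is a contradiction, because $f(1^n)=1$.

\paragraph{General upper bound.} Take $q_1,\dots,q_t$ from Lemma~\ref{lem:false} and write $z:=n-|x|$. We use the following tests.
\begin{itemize}
\item The $p_1$-test accepts if $z\equiv N_j\pmod{q_1}$ for some $j\ge2$, or if $z\equiv N_1\pmod{q_1}$ and $x_1=0$.
\item For $i\ge2$, the $p_i$-test accepts if $z\equiv N_j\pmod{q_i}$ for some $j\in[t]$.
\end{itemize}
By Fact~\ref{fac:residue} the $i$-th test has cost $q_i$, since reading $x_1$ adds only one to the degree.

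Every zero of $f$ passes all tests, because $z=N_1$ means $x=0^n$. Conversely, if $x$ passes all tests, then $z\in\{0,N_1,\dots,N_t\}$ by Lemma~\ref{lem:false}. If $z=0$, then $x_1=1$, so the first test requires $q_1\mid N_j$ for some $j\ge2$, which is impossible. Therefore $f(x)=0$. Fact~\ref{fac:combine} now gives $\odeg_m(f)\le mD$, and $\eps$ can be taken arbitrarily small.

\paragraph{General lower bound.} Let $d:=\odeg_m(f)$, and assume $d\le n/2$, as otherwise there is nothing to prove. Put $b:=n-N_2\ge n/2$ and take $Q$ from Lemma~\ref{lem:propagate}. If $tQ\le N_2$, then $f$ vanishes on the $t+1$ weights $b,b+Q,\dots,b+tQ$. But $f$ vanishes on only $t$ weights. So $tmd^t\ge tQ>N_2>n/(2m)$, that is, $d=\Omega(n^{1/t})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:propagate}]
Let $Q$ be the product over $i$ of the least power of $p_i$ greater than $p_i^{a_i-1}d$. Then $Q\le md^t$, and Fact~\ref{fac:period} gives $\binom{Q+j}j\equiv1\pmod m$ for $0\le j\le d$.

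Let $P$ be the given polynomial and let $|y|=b+Q$. Set to $0$ all variables outside the support of $y$, and set to $1$ any $b-d$ variables inside it. This leaves a polynomial $R=\sum_{|S|\le d}c_S\prod_{i\in S}x_i$ in $Q+d$ variables that vanishes on all inputs of weight $d$. Summing over these inputs, we get in $\Z_m$
\[
0=\sum_{|x|=d}R(x)=\sum_{|S|\le d}c_S\binom{Q+d-|S|}{d-|S|}=\sum_{|S|\le d}c_S=P(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:false}]
We treat two primes separately.

\paragraph{Case I ($t=2$).} For large $n$ we have $q_1\mid N_1$ and $q_2\mid N_2$. So $z$ is congruent to $0$ or $N_2$ modulo $q_1$, and to $0$ or $N_1$ modulo $q_2$. By the Chinese Remainder Theorem, $z$ is congruent modulo $q_1q_2$ to one of $0$, $N_1$, $N_2$, $N_1+N_2$. Since $q_1q_2>2n$, it equals one of them. The last one is greater than $n$.

\paragraph{Case II ($t\ge3$).} Suppose that there are counterexamples for infinitely many $n$. Infinitely many of them have the same $\sigma$. Let $Y$ be the set of the corresponding vectors $y=(z,N_1,\dots,N_t)\in\Z^{t+1}$, and note that $\|y\|=n$. Take $W$ and $h$ from Corollary~\ref{cor:subspace}. Denote the coordinate forms by $Z,X_1,\dots,X_t$. None of the $X_i$ vanishes identically on $W$. Let
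\[
I:=\{i\in[t]: X_i\text{ and }Z-X_{\sigma(i)}\text{ are linearly independent on }W\}.
\]

At $\infty$, choose any $h$ coordinate forms that are independent on $W$. At $p_i$, choose $X_i$, together with $Z-X_{\sigma(i)}$ if $i\in I$, and add coordinate forms until there are $h$ forms independent on $W$. For $y\in Y$ we have $|X_i(y)|_{p_i}=1/N_i<2m/n$ and $|z-N_{\sigma(i)}|_{p_i}\le1/q_i<1/D$. Every coordinate has $p_i$-adic absolute value at most $1$. So \eqref{eq:subspace} implies that, for infinitely many $n$,
\[
(2m)^t\,n^{h-t}D^{-|I|}>n^{-\eps}.
\]
If $h=t+1$, then $I=[t]$ and the left side is $O(n^{-t\eps})$. If $h<t$, or if $h=t$ and $I\ne\emptyset$, the left side is $O(n^{-1/t})$. Both are impossible, so $h=t$ and $I=\emptyset$.

Thus, on $W$, the form $Z-X_{\sigma(i)}$ is a multiple of $X_i$ for every $i$. In particular $X_1,\dots,X_t$ span the dual of $W$, and they are a basis because $h=t$. Write $Z=\sum_jc_jX_j$ on $W$. Comparing coefficients gives
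\[
c_j=\I[\sigma(i)=j]\qquad\text{whenever }i\ne j.
\]
So every $c_j$ is $0$ or $1$. If $c_j=c_{j'}=1$ with $j\ne j'$, then an index $i\notin\{j,j'\}$ satisfies $j=\sigma(i)=j'$, which is absurd. Hence $Z$ equals $0$ or some $X_j$ on $W$. The points of $Y\cap W$ are therefore not counterexamples, a contradiction.
\end{proof}

\subsection{Weak Representations -- Proof of Theorem~\ref{thm:weak}}\label{sec:weak}

A weak representation may use all six residues to encode its answer. We therefore choose a function that already exhausts the three residues modulo $3$.

Let $n\ge64$ be a power of two. Let $u$ and $v$ be the least powers of $2$ and of $3$, respectively, that are greater than $\sqrt n$. Then $u\mid n$, $uv>n$ and $9\le v\le3\sqrt n\le n/2$. Call a weight $w$ \emph{open} if $w\equiv0$ or $w\equiv n\pmod v$. Define $g(x):=G(|x|)$, where
\[
G(w):=\begin{cases}
1,& w=n;\\
w\bmod2,& w\text{ is open and }w\ne n;\\
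\I[w\equiv1\ (\mathrm{mod}\ 3)],& w\text{ is not open.}
\end{cases}
\]

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
We first build the asymmetric representation.

\paragraph{General upper bound.} Let $R_3(x)\in\Z_3$ be $2$ if $|x|$ is open, and $G(|x|)$ otherwise. This is a function of $|x|\bmod v$. Over $\Z_2$, let
\[
R_2(x):=|x|+x_1\cdot\I[\,u\text{ divides }|x|\,].
\]
By Fact~\ref{fac:residue}, both are polynomials of degree at most $\max\{u,v\}\le3\sqrt n$. An open weight divisible by $u$ is congruent to $0$ or $n$ modulo $uv$, so it equals $0$ or $n$. It follows that $R_2(x)=g(x)$ whenever $|x|$ is open. Hence $g(x)=R_2(x)$ if $R_3(x)=2$, and $g(x)=R_3(x)$ otherwise. So $3R_2+4R_3$ weakly represents $g$ over $\Z_6$.

\paragraph{Symmetric lower bound.} Suppose that $F(|x|)$ weakly represents $g$ and has degree at most $n/6$. Put $\alpha:=F\bmod2$ and $\beta:=F\bmod3$. There are three maps $\Phi_0,\Phi_1,\Phi_2:\Z_2\to\{0,1\}$ such that
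\[
G(w)=\Phi_{\beta(w)}(\alpha(w))\qquad(0\le w\le n).
\]
Let $U:=n/4$, and let $V$ be the power of $3$ with $n/6<V<n/2$. Note that $v\mid V$. By Fact~\ref{fac:period}, $\alpha$ is $U$-periodic and $\beta$ is $V$-periodic.

We have $G(0)=0$, $G(V)=1$ and $\beta(0)=\beta(V)$. Hence $\alpha(0)\ne\alpha(V)$, and $\Phi_{\beta(0)}$ is not constant.

Now let $a\in\{1,2\}$. The weights $aU$ and $aU+V$ lie in $[0,n]$. They are not open, since neither $aU$ nor $n-aU$ is divisible by $9$. They have the same value of $\beta$ and different values of $\alpha$, and $G$ equals $\I[aU\equiv1\ (\mathrm{mod}\ 3)]$ at both. So $\Phi_{\beta(aU)}$ is constant with this value. Exactly one of $U$ and $2U$ is $1$ modulo $3$. Thus both constant maps occur among the three, and $\beta(0)$ is the only index of a non-constant map.

Finally, $G(n)=1$, $G(n-2V)=0$ and $\beta(n)=\beta(n-2V)$. So $\Phi_{\beta(n)}$ is not constant, which forces $\beta(n)=\beta(0)$. Also $\alpha(n)=\alpha(0)$, since $U\mid n$. Therefore $G(n)=G(0)$, a contradiction.
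\end{proof}

\section{Degree of Threshold Functions}

The natural symmetric representation of $\THR_{n,k}$ checks that the residue of $|x|$ modulo a power $q_i$ of $p_i$ is less than $k$, for each $i$~\cite{BGL}. It fails if $q_1,\dots,q_t$ have multiples in $[k,n]$ that lie close together. Section~\ref{sec:thr} bypasses such coincidences by hashing. Section~\ref{sec:thrsym} shows that they obstruct every symmetric representation, and determines how close the multiples can be.

\subsection{General Polynomials -- Proof of Theorem~\ref{thm:thr}}\label{sec:thr}

Every function has one-sided degree at most $n$, so we may assume $k\le n/2$. Set
\[
M:=8tk,\qquad J:=\lceil\log_2(n/k)\rceil,\qquad u_j:=\frac n{2^j}+12Mj\quad(0\le j\le J).
\]
We need hash functions with the following property. It is a form of the list recoverability of random codes (for this notion see \cite{GI}), required of every prefix of the code.

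\begin{lemma}\label{lem:hash}
There are maps $h_1,\dots,h_J:[n]\to[M]$ such that the following holds for all $0\le j\le J$ and $X\subseteq[n]$. If $|h_l(X)|\le M/4$ for every $l\in[j]$, then $|X|\le u_j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:thr}]
Take the maps of Lemma~\ref{lem:hash}. The \emph{buckets of round $j$} are the $M$ sets $h_j^{-1}(b)$, and the weight of a bucket $B$ is $|x_B|$. For $i\in[t]$ and $j\in[J]$, let $q_{i,j}$ be the least power of $p_i$ greater than $\max\{1,(8u_{j-1}/M)^{1/t}\}$. Let $q$ be the least power of $p_1$ greater than $u_J$. We use the following tests.
\begin{itemize}
\item For each $i$ and $j$, a $p_i$-test of cost $Mq_{i,j}$: fewer than $k$ buckets of round $j$ have weight not divisible by $q_{i,j}$.
\item One more $p_1$-test, of cost $q$: the residue of $|x|$ modulo $q$ lies in $\{0,\dots,k-1\}$.
\end{itemize}
The costs come from Fact~\ref{fac:residue}. An input of weight less than $k$ passes every test.

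Conversely, suppose that $x$ passes every test, and let $X$ be its support. We show by induction on $j$ that $|h_j(X)|\le M/4$. Assume this for all earlier rounds, so that $|X|\le u_{j-1}$ by Lemma~\ref{lem:hash}. The buckets of round $j$ that meet $X$ are of two kinds.
\begin{itemize}
\item Those of weight greater than $8u_{j-1}/M$. There are at most $M/8$ of them, since $|X|\le u_{j-1}$.
\item Those of weight at most $8u_{j-1}/M$. Such a weight is positive and less than $\prod_iq_{i,j}$, so some $q_{i,j}$ does not divide it. By the tests, there are at most $tk=M/8$ of these buckets.
\end{itemize}
This completes the induction. Hence $|x|\le u_J<q$, and the last test gives $|x|<k$.

It remains to add up the costs. We have $q_{i,j}=O\big((n/(2^jk))^{1/t}+j\big)$ and $q=O(kJ)$. For each prime, the total cost is therefore
\[
O(kJ)+O(k)\sum_{j=1}^J\Big(\Big(\frac n{2^jk}\Big)^{1/t}+j\Big)=O\big(k(n/k)^{1/t}+kJ^2\big)=O\big(n^{1/t}k^{1-1/t}\big).
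\]
Fact~\ref{fac:combine} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
The case $j=0$ is trivial, as $u_0=n$. Choose all values $h_l(s)$ independently and uniformly. Fix $j\ge1$ and sets $A_1,\dots,A_j\subseteq[M]$ of size $M/4$. Let $Y$ count the $s\in[n]$ with $h_l(s)\in A_l$ for every $l\in[j]$. Then $Y$ is binomial with mean $n/4^j\le u_j/2$, so
\[
\Pr[Y>u_j]\le2^{-u_j}\,\mathbb E\big[2^Y\big]=2^{-u_j}(1+4^{-j})^n\le e^{-(\ln2-1/2)u_j}\le e^{-u_j/6}\le e^{-2Mj}.
\]
There are at most $2^{Mj}$ choices of $A_1,\dots,A_j$, and $\sum_{j\ge1}2^{Mj}e^{-2Mj}<1$. So for some choice of the maps, $Y\le u_j$ holds for all $j$ and all $A_1,\dots,A_j$. Given $X$ as in the lemma, take $A_l\supseteq h_l(X)$.
\end{proof}

\begin{remark*}
The same bound holds for every Boolean function $f$, symmetric or not, whose zeros all have weight less than $k$. Indeed, let $R$ be the polynomial computing $f$ over $\Z_{p_1}$, with its monomials of degree at least $k$ removed. Then $R=f$ on inputs of weight less than $k$, so it suffices to add the test $R(x)=0$, which has cost $(p_1-1)k$.
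\end{remark*}

\subsection{Symmetric Polynomials -- Proof of Theorem~\ref{thm:thrsym}}\label{sec:thrsym}

Two lemmas are needed. The first limits how close together multiples of large prime powers can be. For $t=2$ it is a form of Ridout's theorem~\cite{Ridout}.

\begin{lemma}\label{lem:close}
For every $\eps>0$ there is $C\ge1$ with the following property. Let $y_1,\dots,y_t$ be positive integers, and let $q_i$ be a power of $p_i$ dividing $y_i$. Put $H:=\max_iy_i$ and $K:=1+\max_{i,j}|y_i-y_j|$. Then
\[
q_1\cdots q_t\le C\,H^{1+\eps}K^{t-1}.
\]
\end{lemma}

The second shows that close multiples rule out even a weak representation.

\begin{lemma}\label{lem:obstruct}
There is an integer $\Gamma\ge2$, depending only on $m$, with the following property. Let $F:\{0,\dots,n\}\to\Z_m$ be such that $F\bmod p_i^{a_i}$ is $q_i$-periodic for each $i$. Suppose that integers $\eta\ge0$ and $T$ satisfy
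\[
\Gamma\eta<k\le T\le n/\Gamma,
\]
and that $T$ is within distance $\eta$ of a multiple of $q_i$ for each $i$. Then $F(|x|)$ does not weakly represent $\THR_{n,k}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:thrsym}]
The middle inequality in (i) holds because one-sided representations are weak representations.

\paragraph{Upper bound in (i).} Take $C$ from Lemma~\ref{lem:close}, and let $q_i$ be the least power of $p_i$ greater than $(Cn^{1+\eps}k^{t-1})^{1/t}$. The $i$-th test accepts if the residue $r_i\in\{0,\dots,q_i-1\}$ of $|x|$ modulo $q_i$ is less than $k$. Inputs of weight less than $k$ pass every test. Suppose that an input of weight $w\ge k$ also does. Then the numbers $y_i:=w-r_i$ are positive multiples of $q_i$, with $H\le n$ and $K\le k$. This contradicts Lemma~\ref{lem:close}. The bound follows from Facts~\ref{fac:residue} and~\ref{fac:combine}.

\paragraph{Lower bound in (i).} Let $F(|x|)$ be a weak representation of degree $d\ge1$. By Fact~\ref{fac:period}, $F\bmod p_i^{a_i}$ has a period $q_i\le md$.

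Assume first that $n\ge2^t\Gamma k$. We find close multiples by the pigeonhole principle, as in \cite{BGL}. Put $\eta:=\lceil k/\Gamma\rceil-1$, so that $\Gamma\eta<k$. Split the residues modulo $q_i$ into $\lceil q_i/(\eta+1)\rceil$ intervals, each containing at most $\eta+1$ integers. There are more than $n/(\Gamma k)$ multiples of $k$ in $[0,n/\Gamma]$. If two of them fell into the same interval for every $i$, their difference $T$ would contradict Lemma~\ref{lem:obstruct}. Hence
\[
\frac n{\Gamma k}<\prod_{i=1}^t\Big\lceil\frac{q_i}{\eta+1}\Big\rceil\le\Big(1+\frac{\Gamma md}k\Big)^t.
\]
The left side is at least $2^t$, so $\Gamma md/k>\frac12(n/(\Gamma k))^{1/t}$. This is the required bound.

Now assume $n<2^t\Gamma k$. Since $d\ge1$, we may also assume $n\ge2^{t+1}\Gamma$. Put $k':=\lfloor n/(2^{t+1}\Gamma)\rfloor$, so that $1\le k'<k$. Setting $k-k'$ variables to $1$ gives a symmetric weak representation of $\THR_{n',k'}$, where $n'=n-k+k'\ge n/2\ge2^t\Gamma k'$. The previous paragraph then yields $d=\Omega(n)$.

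\paragraph{Part (ii).} We use simultaneous approximation to make powers of all the primes nearly equal. Sun et al.~\cite[Theorem~4]{Sun} use the same device for exact representations. Let $\theta_i:=\log p_1/\log p_i$. By Dirichlet's approximation theorem, for infinitely many positive integers $e_1$ there are integers $e_2,\dots,e_t$ with
\[
|e_1\theta_i-e_i|\le e_1^{-1/(t-1)}\qquad(2\le i\le t).
\]
Put $q_i:=p_i^{e_i}$. Then $q_i/q_1=p_i^{e_i-e_1\theta_i}=1+O\big(e_1^{-1/(t-1)}\big)$. Define
\[
T:=q_1,\qquad\eta:=\max_i|q_i-q_1|,\qquad k:=\Gamma\eta+1,\qquad n:=\Gamma q_1.
\]
Since $e_1=\Theta(\log n)$, we have $k=O\big(n/(\log n)^{1/(t-1)}\big)$. For large $e_1$ we also have $k\le T$, and $q_i\ge q_1/2$ for all $i$. By Fact~\ref{fac:period}, a symmetric polynomial of degree less than $q_1/(2m)$ is $q_i$-periodic modulo $p_i^{a_i}$ for every $i$. By Lemma~\ref{lem:obstruct}, it does not weakly represent $\THR_{n,k}$. Thus $\wdeg^\sym_m(\THR_{n,k})\ge n/(2\Gamma m)$.
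\end{proof}

We finish with the proofs of the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Let $Y$ be the set of vectors $y$ of positive integers with $\prod_i|y_i|_{p_i}^{-1}>H^{1+\eps}K^{t-1}$. It suffices to show that $Y$ is finite, since $C$ can absorb finitely many exceptions. Suppose that $Y$ is infinite, and take $W$ and $h\le t$ from Corollary~\ref{cor:subspace}. Denote the coordinate forms by $X_1,\dots,X_t$.

The forms $X_1,X_2-X_1,\dots,X_t-X_1$ span the dual of $\Q^t$, so some $h$ of them are independent on $W$. Use these at $\infty$. At a point $y\in Y$, the form $X_1$ is at most $H$ in absolute value, and the others are at most $K\le H$. So the product of the chosen forms is at most $HK^{t-1}$ in absolute value.

At $p_i$, start from $X_i$, which is nonzero on $W$, and add coordinate forms until there are $h$ forms independent on $W$. Their product has $p_i$-adic absolute value at most $|y_i|_{p_i}$.

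For every $y\in Y\cap W$, the left side of \eqref{eq:subspace} is therefore at most
\[
HK^{t-1}\prod_{i=1}^t|y_i|_{p_i}<H^{-\eps}=\|y\|^{-\eps}.
\]
This contradicts Corollary~\ref{cor:subspace}.
\end{proof}

For Lemma~\ref{lem:obstruct} we apply Gallai's theorem, in the way that Chandra, Furst and Lipton~\cite{CFL} apply it to multiparty protocols. Let $\mathbf e_1,\dots,\mathbf e_t$ be the standard basis of $\Z^t$.

\begin{theorem}[Gallai; see \cite{GRS}]\label{thm:gallai}
For all $t$ and $m$ there is $N$ such that every colouring of $\{0,\dots,N\}^t$ with $m$ colours contains a monochromatic set $\{\mathbf b,\mathbf b+\lambda\mathbf e_1,\dots,\mathbf b+\lambda\mathbf e_t\}$ with $1\le\lambda\le N$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:obstruct}]
Take $N$ from Theorem~\ref{thm:gallai} and let $\Gamma:=2tN$. Choose integers $\delta_i$ with $T\equiv\delta_i\pmod{q_i}$ and $|\delta_i|\le\eta$. For $\mathbf b\in\{0,\dots,N\}^t$, put
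\[
\phi(\mathbf b):=tN\eta+\sum_{i=1}^tb_i\delta_i .
\]
Then $0\le\phi(\mathbf b)\le\Gamma\eta<k$. Colour $\mathbf b$ with $F(\phi(\mathbf b))$. Theorem~\ref{thm:gallai} provides $\mathbf b$ and $\lambda$ such that $F$ takes a single value $c$ at the weights
\[
s_i:=\phi(\mathbf b+\lambda\mathbf e_i)=\phi(\mathbf b)+\lambda\delta_i\qquad(i\in[t]),
\]
all of which are less than $k$.

Now let $w:=\phi(\mathbf b)+\lambda T$. Then $k\le T\le w\le(N+1)T\le n$. For every $i$ we have $w\equiv s_i\pmod{q_i}$, and so $F(w)\equiv c\pmod{p_i^{a_i}}$. Hence $F(w)=F(s_1)$ in $\Z_m$, although $s_1<k\le w$.
\end{proof}

\section{Conclusion}\label{sec:con}

Whenever $m$ is not a prime power, representations over $\Z_m$ cannot be symmetrized at constant cost, and one-sided representations can lose a polynomial factor. A proof of the bound $\Omega(n^{1/t})$ for $\OR$ therefore cannot come from a lossless symmetrization argument that applies to all symmetric functions. For thresholds, the symmetric degree is $n^{1/t+o(1)}k^{1-1/t}$, and asymmetric polynomials remove the error term.

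Our results do not decide whether asymmetry helps for $\OR$ itself. More generally, we do not know whether Theorem~\ref{thm:thr} is tight when $k=o(n)$. It is tight for $k=\Omega(n)$, since a polynomial of degree less than $k$ that vanishes on all weights below $k$ is zero. For weak representations we proved a polynomial gap only over $\Z_6$, and for general $m$ the gap in Corollary~\ref{cor:gap} is $(\log n)^{1/t}$. Is there a polynomial gap for every $m$ with $t\ge2$?

\begin{thebibliography}{99}

\bibitem{BBR} D.~A.~M. Barrington, R.~Beigel and S.~Rudich. Representing Boolean functions as polynomials modulo composite numbers. \emph{Computational Complexity}, 4:367--382, 1994.

\bibitem{BGL} N.~Bhatnagar, P.~Gopalan and R.~J. Lipton. Symmetric polynomials over $\Z_m$ and simultaneous communication protocols. \emph{Journal of Computer and System Sciences}, 72(2):252--285, 2006.

\bibitem{Bilu} Yu.~F. Bilu. The many faces of the Subspace Theorem. S\'eminaire Bourbaki, Expos\'e 967. \emph{Ast\'erisque}, 317, 2008.

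\bibitem{CFL} A.~K. Chandra, M.~L. Furst and R.~J. Lipton. Multi-party protocols. In \emph{STOC}, pages 94--99, 1983.

\bibitem{DvirGopi} Z.~Dvir and S.~Gopi. 2-server PIR with sub-polynomial communication. In \emph{STOC}, pages 577--584, 2015.

\bibitem{Efremenko} K.~Efremenko. 3-query locally decodable codes of subexponential length. \emph{SIAM Journal on Computing}, 41(6):1694--1703, 2012.

\bibitem{Gopalan} P.~Gopalan. Constructing Ramsey graphs from Boolean function representations. \emph{Combinatorica}, 34(2):173--206, 2014.

\bibitem{GRS} R.~L. Graham, B.~L. Rothschild and J.~H. Spencer. \emph{Ramsey Theory}. Wiley, second edition, 1990.

\bibitem{GKV} F.~Green, D.~Kreymer and E.~Viola. Block-symmetric polynomials correlate with parity better than symmetric. \emph{Computational Complexity}, 26(2), 2017.

\bibitem{Grolmusz} V.~Grolmusz. Superpolynomial size set-systems with restricted intersections mod 6 and explicit Ramsey graphs. \emph{Combinatorica}, 20(1):71--85, 2000.

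\bibitem{GI} V.~Guruswami and P.~Indyk. Expander-based constructions of efficiently decodable codes. In \emph{FOCS}, 2001.

\bibitem{Hansen} K.~A. Hansen. On modular counting with polynomials. In \emph{IEEE Conference on Computational Complexity}, 2006.

\bibitem{Hegedus} G.~Heged\H{u}s. Balancing sets of vectors. \emph{Studia Scientiarum Mathematicarum Hungarica}, 47(3):333--349, 2010.

\bibitem{Pago} B.~Pago. Optimal lower bounds for symmetric modular circuits. arXiv:2604.04760, 2026.

\bibitem{Ridout} D.~Ridout. Rational approximations to algebraic numbers. \emph{Mathematika}, 4:125--131, 1957.

\bibitem{Schlickewei} H.~P. Schlickewei. The $\mathfrak p$-adic Thue--Siegel--Roth--Schmidt theorem. \emph{Archiv der Mathematik}, 29:267--270, 1977.

\bibitem{Sun} X.~Sun, Y.~Sun, J.~Wang, K.~Wu, Z.~Xia and Y.~Zheng. On the degree of Boolean functions as polynomials over $\Z_m$. arXiv:1910.12458, 2019.

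\bibitem{TardosBarrington} G.~Tardos and D.~A.~M. Barrington. A lower bound on the mod 6 degree of the OR function. \emph{Computational Complexity}, 7(2):99--108, 1998.

\end{thebibliography}

\end{document}
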